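\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\vdw}{vdw}

\begin{document}

\title{The Lefschetz properties of the van der Waerden complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in characteristic zero, all the van der Waerden complexes whose artinian monomial algebra has the weak Lefschetz property. This proves a conjecture of Ragunathan and Van Tuyl and gives the exact number of vertices at which the property starts to fail. Our classification allows any fixed power of the variables in place of their squares. In odd dimension at least five we show that the failure is measured by a number of long arithmetic progressions. We finally classify the algebras of this family with the strong Lefschetz property.
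\end{abstract}

\keywords{Weak and strong Lefschetz properties, van der Waerden complex, monomial ideal, inverse system}
\subjclass[2020]{13E10, 13F55, 05E45}

\maketitle

\tableofcontents

\section{Introduction}

Deciding which artinian monomial algebras have the weak or the strong Lefschetz property (WLP and SLP for short) is difficult, and complete answers are available only for special families. The basic example is due to Stanley \cite{S2} and Watanabe \cite{W}: in characteristic zero a monomial complete intersection has the SLP. Such an algebra is obtained from the Stanley--Reisner ring of a simplex by killing powers of the variables, and one can do the same with any simplicial complex. If the complex is pure, a theorem of Hausel \cite{H} gives injectivity up to the middle degree. Beyond the middle the answer depends on how the facets are glued. For the squares of the variables, Dao and Nair \cite{DN} gave combinatorial criteria in degree one and, for pseudomanifolds, in the top degree.

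The \emph{van der Waerden complex} $\vdw(n,k)$, introduced by Ehrenborg, Govindaiah, Park and Readdy \cite{EGPR}, has as facets the arithmetic progressions
$$\{v,v+g,\dots,v+kg\}\subset\{1,\dots,n\},\qquad g\ge1.$$
For $a\ge 2$ we consider the algebra
$$A(n,k,a)=K[x_1,\dots,x_n]/\bigl(I_{\vdw(n,k)}+(x_1^a,\dots,x_n^a)\bigr),$$
where $I_{\vdw(n,k)}$ is the Stanley--Reisner ideal. Ragunathan and Van Tuyl \cite{RV} studied the case $a=2$. They decided the WLP for $k\le 3$ and for $n=k+1$, and they tested by computer the WLP for $n\le20$ and the SLP for $n\le 14$. In \cite[Conjecture 6.1]{RV} they predicted that, in characteristic zero and for $k\ge3$,
\begin{enumerate}
\item if $k$ is odd, then $A(n,k,2)$ fails the WLP for all large $n$;
\item if $k$ is even, then $A(n,k,2)$ has the WLP for all $n>k$.
\end{enumerate}
For odd $k$ they also asked for the least $n$ at which the WLP fails, which they computed for $k\le 11$.

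In this note we prove both parts of the conjecture and answer the question. For odd $k\ge3$, the WLP fails exactly when $n\ge 2k+1$ if $k\equiv3\pmod 4$, and exactly when $n\ge 2k+2$ if $k\equiv1\pmod4$. More generally, we classify the triples $(n,k,a)$ for which the WLP holds, and those for which the SLP holds.

We work with the inverse system and peel off one vertex at a time. The successive quotients are sums of Jordan blocks with nearly the same centre, so the Clebsch--Gordan rule controls their ranks. Modules with nearly centred Jordan blocks were used for the SLP by Lindsey \cite{L}. The obstructions come from colouring the vertices modulo $k+1$, through the linear forms that Stanley \cite{S1} attached to the colour classes of a balanced complex.

The paper is organized as follows. Section~\ref{background} collects what we need about Lefschetz properties and inverse systems. In Section~\ref{bands} we study the subcomplex carried by a single long progression, and we construct kernels and cokernels. Section~\ref{weak} contains the main results. In Theorem~\ref{even} we prove the WLP when $k$ and $a$ are even, in Theorem~\ref{count} we compute the critical cokernel for odd $k\ge5$, and in Theorem~\ref{mainWLP} we obtain the classification. Section~\ref{strong} deals with the SLP (Theorem~\ref{mainSLP}) and with the remaining case $k=1$.

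\vskip 2mm\noindent{\bf Notation.}
The field $K$ has characteristic zero. We fix integers $n>k\ge1$ and $a\ge2$, and we put
$$A=A(n,k,a),\qquad N=k+1,\qquad s=N(a-1).$$
Thus $N$ is the size of a facet and $s$ is the top degree of $A$. We write $[n]=\{1,\dots,n\}$ and $\ZZ_N=\ZZ/N\ZZ$. The \emph{support} of a monomial is the set of indices of the variables dividing it.

\section{Background and auxiliary results}\label{background}

\noindent{\bf A. The Lefschetz properties.}

\begin{defn}
A standard graded artinian algebra $R$ has the \emph{SLP} if there is a linear form $\ell$ such that $\times\ell^{j-i}:R_i\to R_j$ is injective or surjective for all $i<j$. It has the \emph{WLP} if this holds whenever $j=i+1$.
\end{defn}

For a monomial algebra the set of such linear forms is open and stable under rescaling of the variables. Hence it is enough to test the sum of the variables (cf.\ \cite[Proposition 2.2]{MMN}), and from now on $\ell$ denotes this sum. Since $R/\ell R$ is generated in degree one, if $\times\ell$ is surjective in some degree then it is surjective in all higher degrees.

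\vskip 2mm\noindent{\bf B. Inverse systems and strings.}
For a simplicial complex $\Delta$, let $A(\Delta)$ be its Stanley--Reisner ring modulo the $a$-th powers of the variables. Its \emph{inverse system} $M(\Delta)$ is the span of the monomials $X^\alpha$ with support in $\Delta$ and all exponents less than $a$. We declare the monomial bases of $A(\Delta)$ and $M(\Delta)$ to be dual. The transpose of $\times\ell$ is then the contraction
$$DX^\alpha=\sum_{v:\ \alpha_v>0}X^\alpha/X_v .$$
So $\times\ell^{j-i}:A(\Delta)_i\to A(\Delta)_j$ is surjective (resp.\ injective) if and only if $D^{j-i}:M(\Delta)_j\to M(\Delta)_i$ is injective (resp.\ surjective). We set $M=M(\vdw(n,k))$.

A finite set is identified with the simplex that it spans. For disjoint sets $F$ and $G$ we have $M(F\cup G)=M(F)\otimes M(G)$, where $D$ acts on a tensor product as $D\otimes1+1\otimes D$.

\begin{defn}
For $p\le q$, the \emph{string} $V(p,q)$ is the graded $K[D]$-module with a basis $e_p,\dots,e_q$, where $\deg e_t=t$, $De_t=e_{t-1}$ for $t>p$, and $De_p=0$. We say that it \emph{starts} in degree $p$ and has \emph{weight} $p+q$. A module is \emph{pure of weight $w$} if it is a direct sum of strings of weight $w$.
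\end{defn}

We will use the Clebsch--Gordan rule (see, e.g., \cite[Chapter 3]{HMMNWW}):
\begin{equation}\label{CG}
V(p,q)\otimes V(p',q')\cong\bigoplus_{t=0}^{\min(q-p,\,q'-p')}V(p+p'+t,\ q+q'-t).
\end{equation}
In particular, a tensor product of pure modules is pure, and the weights add.

\begin{lem}\label{strings}
\begin{itemize}
\item[(i)] Let $W$ be pure of weight $w$ and let $i<j$. Then $D^{j-i}:W_j\to W_i$ is injective if $i+j\ge w$, and surjective if $i+j\le w$.
\item[(ii)] Let $c\ge0$ and $0\le b\le 2c+1$. For every integer $i$ with $0\le i\le c+b/2$, the module $V(0,c)\otimes V(0,b)\otimes V(0,c)$ has a string starting in degree $i$ as a summand.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $W=V(p,q)$. If $i+j\ge p+q$ and $j\le q$, then $i\ge p$. If $i+j\le p+q$ and $i\ge p$, then $j\le q$.

(ii) Apply \eqref{CG} first to the two outer factors. We find strings starting in degree $t+t'$ whenever $0\le t\le c$ and $0\le t'\le\min(2c-2t,b)$. If $i\le c$, take $(t,t')=(i,0)$. Otherwise the integer $u=i-c$ satisfies $2u\le b$, hence $u\le c$, and we take $(t,t')=(c-u,2u)$.
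\end{proof}

Let $G$ be a non-empty finite set and put $H=|G|(a-1)$. We define
$$m_G=\prod_{v\in G}X_v^{a-1},\qquad \sigma_t(G)=D^{H-t}m_G\quad(0\le t\le H).$$
The polynomials $\sigma_t(G)$ are symmetric and non-zero. They span a string $S(G)\cong V(0,H)$.

\begin{lem}\label{simplex}
The module $M(G)$ is pure of weight $H$. Its quotient $M(G)/K$ by the constants is a direct sum of strings of weights $H$ and $H+1$.
\end{lem}

\begin{proof}
We have $M(G)=V(0,a-1)^{\otimes|G|}$, so \eqref{CG} gives the first claim. Exactly one of the strings meets degree $0$. It is $V(0,H)$, and in the quotient it becomes $V(1,H)$.
\end{proof}

The next statement is the case of Hausel's theorem \cite{H} that we need.

\begin{prop}\label{hausel}
If $i<j$ and $i+j\le s$, then $\times\ell^{j-i}:A_i\to A_j$ is injective.
\end{prop}

\begin{proof}
Restriction to the facets $F$ embeds $A$ in $\prod_F A(F)$. On each factor the map is injective by Lemmas \ref{strings} and \ref{simplex}.
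\end{proof}

The first maps not covered by this result are
$$\varphi_i=\times\ell^{\,s+1-2i}:A_i\longrightarrow A_{s+1-i},\qquad 1\le i\le s/2 .$$
Every failure of the WLP or of the SLP will be detected by one of them.

\section{Bands and colourings}\label{bands}

\begin{defn}
A \emph{line} of difference $g\ge1$ is a set $C=[n]\cap(b+g\ZZ)$ with $|C|\ge N$. Its \emph{band} $\Gamma(C)$ is the complex whose facets are the sets of $N$ consecutive terms of $C$.
\end{defn}

The complex $\vdw(n,k)$ is the union of the bands of all the lines. We colour the $t$-th term of $C$ with the class of $t$ in $\ZZ_N$. This colouring is injective on each face of $\Gamma(C)$. Therefore renaming the variables gives a linear map
$$\pi:M(\Gamma(C))\longrightarrow M(\ZZ_N)$$
which commutes with $D$.

\begin{prop}\label{band}
Let $\Gamma=\Gamma(C)$ be a band and let $i<j$.
\begin{itemize}
\item[(i)] If $i+j\ge s+1$, then $D^{j-i}:M(\Gamma)_j\to M(\Gamma)_i$ is injective.
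\item[(ii)] If $i+j=s+1$, then $\pi$ induces an isomorphism
$$M(\Gamma)_i/D^{j-i}M(\Gamma)_j\ \cong\ M(\ZZ_N)_i/D^{j-i}M(\ZZ_N)_j.$$
\end{itemize}
\end{prop}

\begin{proof}
For $N\le t\le|C|$, let $\Gamma_t$ be the subcomplex induced on the first $t$ terms of $C$. Then $\Gamma_N$ is a simplex, so $M(\Gamma_N)$ is pure of weight $s$. For $t>N$, the $t$-th term lies in only one facet of $\Gamma_t$. Hence
$$M(\Gamma_t)/M(\Gamma_{t-1})\cong V(1,a-1)\otimes V(0,a-1)^{\otimes k},$$
which is pure of weight $s+1$. By Lemma \ref{strings}, the map in (i) is injective on $M(\Gamma_N)$ and on all these quotients, so it is injective on $M(\Gamma)$.

If $i+j=s+1$, the map is bijective on the quotients. By the snake lemma, the inclusion $M(\Gamma_N)\subset M(\Gamma)$ induces an isomorphism of cokernels. Since $\pi$ restricts to an isomorphism $M(\Gamma_N)\to M(\ZZ_N)$, we get (ii).
\end{proof}

\begin{cor}\label{small}
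If $n\le 2k$, then $A$ has the SLP.
\end{cor}

\begin{proof}
The only line is $[n]$, so we can combine Propositions \ref{hausel} and \ref{band}(i).
\end{proof}

Colourings also produce kernels on the whole complex. Let
$$B=A(\ZZ_N)=K[y_c\mid c\in\ZZ_N]/(y_c^a\mid c\in\ZZ_N),\qquad \lambda=\sum_c y_c .$$

\begin{lem}\label{pullback}
Let $0\ne\Phi\in B_i$ satisfy $\lambda^e\Phi=0$. Assume that, for every difference $g$ of a facet with $\gcd(g,N)>1$, no monomial of $\Phi$ has its support in a coset of $g\ZZ_N$. Then $\times\ell^e:A_i\to A_{i+e}$ is not injective.
\end{lem}

\begin{proof}
Write $\Phi$ in the monomial basis and replace each $y_c$ by the sum of the $x_v$ with $v\equiv c\pmod N$. We obtain an element $\widetilde\Phi\in A_i$. Let $F$ be a facet of difference $g$. If $\gcd(g,N)=1$, the restriction of $\widetilde\Phi$ to $F$ is $\Phi$, up to renaming the variables. Otherwise the residues of $F$ form a coset of $g\ZZ_N$, and the restriction is zero by assumption. Thus $\ell^e\widetilde\Phi$ vanishes on every facet, so it is zero. On the other hand, $\widetilde\Phi$ does not vanish on the facet $[N]$.
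\end{proof}

When $N$ is even, we attach to a perfect matching $\mathcal P$ of $\ZZ_N$, with its pairs ordered in any way, the form
$$\Phi_{\mathcal P}=\prod_{(u,v)\in\mathcal P}\kappa(y_u,y_v)\in B_{s/2},\qquad
\kappa(y,z)=\sum_{b=0}^{a-1}(-1)^by^{a-1-b}z^b .$$
Since $(y+z)\kappa(y,z)=y^a+(-1)^{a-1}z^a$, we have $\lambda\Phi_{\mathcal P}=0$. Moreover, if $G\subset\ZZ_N$ has $N/2$ elements, then
\begin{equation}\label{pairing}
\langle\Phi_{\mathcal P},m_G\rangle=
\begin{cases}0&\text{if $G$ contains a pair of $\mathcal P$,}\\ \pm1&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{kernel}
Let $k\ge2$. The map $\varphi_i$ is not injective in the following cases:
\begin{itemize}
\item[(i)] $i=\lfloor s/2\rfloor$ and $s\ne3$;
\item[(ii)] $i=2$, $k$ is odd and $n=2k+1$.
\end{itemize}
\end{prop}

\begin{proof}
In each case we exhibit a form $\Phi$ as in Lemma \ref{pullback}, with $e=s+1-2i$.

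(i) Assume first that $N=2h+1$, and put $H=h(a-1)$. The module $M(\ZZ_N)$ contains a copy of $V(0,H)\otimes V(0,a-1)\otimes V(0,H)$. By Lemma \ref{strings}(ii), $D$ has a non-zero kernel in degree $i$. As $M(\ZZ_N)$ is pure of weight $s$, it has a summand $V(i,s-i)$. Hence $D^e:M(\ZZ_N)_{s+1-i}\to M(\ZZ_N)_i$ is not surjective, and there is $0\ne\Phi\in B_i$ with $\lambda^e\Phi=0$. A coset of a proper subgroup of $\ZZ_N$ has at most $N/3$ elements, so it supports only monomials of degree at most $s/3$. Since $s>3$ we have $i>s/3$, and the lemma applies.

Assume now that $N$ is even, so that $N\ge4$. Take $\Phi=\Phi_{\mathcal P}$, where $\mathcal P$ contains the pairs $(0,2)$ and $(1,3)$. The support of each monomial of $\Phi$ has at least $N/2$ elements, and it contains both an even and an odd residue. So it lies in no coset of a proper subgroup.

(ii) Take $\Phi=(y_0-y_2)(y_1-y_3)$. In $K[y,z]/(y^a,z^a)$ we have $(y+z)^{2a-3}(y-z)=0$, because this element is antisymmetric and of top degree. Write $\lambda=(y_0+y_2)+(y_1+y_3)+\lambda'$ and expand $\lambda^e\Phi$. A term can be non-zero only if
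$$e\le 2(2a-4)+(N-4)(a-1)=s-4 .$$
Thus $\lambda^{s-3}\Phi=0$. The facets have difference $1$ or $2$, and each monomial of $\Phi$ involves an even and an odd residue, so the lemma applies.
\end{proof}

A cokernel appears as soon as there is a facet of difference $2$.

\begin{prop}\label{cokernel}
Let $n\ge 2k+1$ and $1\le i\le s/2$. If $k$ is even or $i$ is even, then $\varphi_i$ is not surjective.
\end{prop}

\begin{proof}
Put $j=s+1-i$, $e=j-i$ and $\Gamma=\Gamma([n])$. We look for a non-zero element of $M_j$ killed by $D^e$.

Let $h=\lfloor N/2\rfloor$ and $H=h(a-1)$. We split the facet $F=\{1,3,\dots,2k+1\}$ as $G\cup Z\cup G'$, where $G$ consists of its first $h$ terms and $G'$ of its last $h$ terms. So $Z$ is the middle term if $k$ is even, and $Z=\emptyset$, $M(Z)=K$ if $k$ is odd. Consider the submodules of $M(F)$
\begin{align*}
T&=S(G)\otimes M(Z)\otimes S(G'),\\
T'&=S(G)\otimes M(Z)\otimes K+K\otimes M(Z)\otimes S(G').
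\end{align*}
The sets $G\cup Z$ and $Z\cup G'$ have diameter at most $k$, hence $T'\subset M(\Gamma)$. An element of $T\setminus T'$ has a monomial whose support meets both $G$ and $G'$. Being symmetric in $G$ and in $G'$, it also has a monomial divisible by $X_1X_{2k+1}$. Therefore
\begin{equation}\label{meet}
T\cap M(\Gamma)=T'.
\end{equation}

The quotient $T/T'\cong V(1,H)\otimes M(Z)\otimes V(1,H)$ is pure of weight $s+2$. We apply Lemma \ref{strings}(ii) with $c=H-1$ and $b=|Z|(a-1)\le H$, shifting degrees by $2$. Since $0\le i-1\le c+b/2$, the quotient has a summand $V(i+1,j)$. Lifting its generator, we find
$$P\in T_j\setminus T'\qquad\text{with}\qquad \mu:=D^eP\in T'\subset M(\Gamma).$$
We claim that $P$ can be chosen so that $\pi(\mu)\in D^eM(\ZZ_N)_j$.

\noindent\underline{Case 1.} $k$ is even. Reduction modulo $N$ is a bijection $F\to\ZZ_N$. Renaming the variables of $P$ accordingly gives a preimage of $\pi(\mu)$ under $D^e$.

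\noindent\underline{Case 2.} $k$ is odd and $i$ is even. Now $G'=G+N$. Let $\tau$ be the involution exchanging $X_v$ and $X_{v+N}$ for all $v\in G$. By \eqref{CG}, the strings of $T/T'$ start in distinct degrees. So the kernel of $D^e$ in $(T/T')_j$ is spanned by the class of $P$, and $D^{e-1}$ maps it isomorphically onto the kernel of $D$ in $(T/T')_{i+1}$. The latter is spanned by
$$\sum_{t=1}^{i}(-1)^t\sigma_t(G)\,\sigma_{i+1-t}(G'),$$
on which $\tau$ acts as $(-1)^{i+1}=-1$. Hence $\tau P\equiv-P$ modulo $T'$, and after replacing $P$ by $(P-\tau P)/2$ we have $\tau\mu=-\mu$. But $\tau$ preserves the colours, so $\pi(\mu)=\pi(\tau\mu)=-\pi(\mu)$. Thus $\pi(\mu)=0$.

By the claim and Proposition \ref{band}(ii), we have $\mu=D^eP'$ for some $P'\in M(\Gamma)_j$. Then $P-P'\in M_j$ is killed by $D^e$, and it is non-zero by \eqref{meet}.
\end{proof}

\begin{ex}
Let $(n,k,a)=(7,3,2)$, so that $\dim A_2=18$ and $\dim A_3=17$. Lemma \ref{pullback} gives the quadric
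$$(x_4-x_2-x_6)(x_1+x_5-x_3-x_7)$$
in the kernel of $\times\ell$. To see a cokernel, put $P_{pq|uv}=X_pX_q(X_u+X_v)-(X_p+X_q)X_uX_v$. Then $DP_{pq|uv}=2(X_pX_q-X_uX_v)$, and $D$ kills the non-zero cubic
$$P_{13|24}+P_{24|35}+P_{35|46}+P_{46|57}-P_{13|57}\in M_3 .$$
\end{ex}

\section{The weak Lefschetz property}\label{weak}

For a set $S$ of at least two integers, let $\gamma(S)$ be the greatest common divisor of the differences of its elements. We begin with the case in which $s$ is odd.

\begin{thm}\label{even}
If $k$ and $a$ are even, then $A(n,k,a)$ has the WLP for every $n>k$.
\end{thm}

\begin{proof}
Write $k=2h$ and $s=2d-1$. By Proposition \ref{hausel}, the map $\times\ell:A_i\to A_{i+1}$ is injective for $i\le d-1$. It is enough to show that it is surjective for $i=d$, that is, that $D:M_{d+1}\to M_d$ is injective.

The support $S$ of a monomial of degree at least $d$, with exponents less than $a$, has at least $h+1$ elements. Suppose that $S$ lies in a progression with $2h+1$ terms and difference $g$. Then either $S$ contains two consecutive terms, and $\gamma(S)=g$, or $S$ consists of the $h+1$ terms in odd position, and $\gamma(S)=2g$. In both cases
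\begin{equation}\label{span}
S\subset\{v,\ v+\gamma(S),\ \dots,\ v+k\gamma(S)\},\qquad\text{where } v=\min S.
\end{equation}

Let $0\ne P\in M_{d+1}$. Among the supports $S$ of the monomials of $P$, choose one for which the pair $(\gamma(S),\min S)$ is lexicographically least, and call this pair $(g,v)$. Put
$$O=\{v+g,v+3g,\dots,v+(2h-1)g\},\qquad E=\{v+2g,v+4g,\dots,v+2hg\},$$
and $F=\{v\}\cup E\cup O$. The set $F$ need not lie in $[n]$, and we adjoin variables if necessary. Call a monomial of $M(F)$ \emph{admissible} if its support contains $v$ and meets $O$. The admissible monomials form a basis of
$$W=M(F)/\bigl(M(F\setminus\{v\})+M(F\setminus O)\bigr)\cong V(1,a-1)\otimes M(E)\otimes\bigl(M(O)/K\bigr).$$
By Lemma \ref{simplex} and \eqref{CG}, $W$ is a direct sum of strings of weights $s+1$ and $s+2$. Since $d+(d+1)=s+2$, the map $D:W_{d+1}\to W_d$ is injective.

Let $\overline P\in W_{d+1}$ be the sum of the admissible terms of $P$. The chosen support lies in $F$ by \eqref{span}, and it meets $O$ because its value of $\gamma$ is $g$. Hence $\overline P\ne0$, and so $D\overline P\ne0$ in $W$.

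We claim that $D\overline P$ is the admissible part of $DP$. For this, let $m$ be an admissible monomial of degree $d$ and suppose that $X_um$ occurs in $P$. We must check that $X_um$ is admissible. The support $S'$ of $m$ has at least $h+1$ elements and meets $O$, so it contains two consecutive terms of $F$ and $\gamma(S')=g$. The support $S$ of $X_um$ contains $S'$. Thus $\gamma(S)$ divides $g$ and $\min S\le v$. By the choice of $(g,v)$ we get $\gamma(S)=g$ and $\min S=v$, and \eqref{span} gives $S\subset F$. This proves the claim, and therefore $DP\ne0$.
\end{proof}

When $k$ is odd, the bands overlap so little in the middle degree that we can compute the cokernel exactly.

\begin{thm}\label{count}
Let $k\ge5$ be odd and put $H=s/2$. The dimension of the cokernel of $\times\ell:A_H\to A_{H+1}$ equals the number of arithmetic progressions in $[n]$ with $2k+1$ terms if $H$ is even, and with $2k+2$ terms if $H$ is odd.
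\end{thm}

\begin{proof}
Write $N=2h$, so that $h\ge3$ and $H=h(a-1)$. We have to compute the kernel of $D:M_{H+1}\to M_H$.

\noindent\underline{Step 1. The overlaps.}
Let $C$ be a line of difference $g$ and let $S\in\Gamma(C)$ have at least $h$ elements. In units of $g$, the gaps between successive elements of $S$ add up to at most $2h-1$, and there are at least $h-1$ of them. Since $3(h-1)>2h-1$, there are two possibilities: either $\gamma(S)=g$, or $S$ is a progression with exactly $h$ terms and difference $2g$.

A line $C$ of even difference $2g$ lies in a unique line $\widehat C$ of difference $g$, which we call its \emph{parent}. It consists of the terms of $\widehat C$ in odd position, or of those in even position. By the previous paragraph, a face with at least $h$ elements lies in only one band, unless it consists of $h$ consecutive terms of a line $C$ of even difference. In that case it lies in $\Gamma(C)$ and $\Gamma(\widehat C)$, and in no other band.

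A monomial of degree $H+1$ involves more than $h$ variables. A monomial of degree $H$ involves at least $h$, and the only one with a given support $S$ of size $h$ is $m_S$. Hence $M_{H+1}=\bigoplus_CM(\Gamma(C))_{H+1}$, and there is an exact sequence
$$0\longrightarrow\bigoplus_{C\text{ of even difference}}R_C\longrightarrow\bigoplus_CM(\Gamma(C))_H\longrightarrow M_H\longrightarrow0 .$$
Here $R_C$ has a basis $r_t$, $1\le t\le|C|-h+1$. If $S$ is the set of $h$ consecutive terms of $C$ beginning with the $t$-th, then $r_t$ is the copy of $m_S$ in the summand $C$ minus its copy in the summand $\widehat C$.

Let $Q=M(\ZZ_N)_H/DM(\ZZ_N)_{H+1}$, and take one copy $Q_C$ of it for each line. By Proposition \ref{band} and the snake lemma, the kernel that we want is isomorphic to the kernel of the induced map
$$\theta:\bigoplus R_C\longrightarrow\bigoplus Q_C .$$

\noindent\underline{Step 2. Relations in $Q$.}
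For $t\in\ZZ_N$, let $w_t\in Q$ be the class of $m_{I_t}$, where $I_t=\{t,\dots,t+h-1\}$. Let $z$ be the class of the monomial $m_G$ attached to the set $G$ of odd residues. For complementary subsets $G,G'\subset\ZZ_N$ of size $h$ we have
$$D\sum_{t=1}^H(-1)^t\sigma_t(G)\,\sigma_{H+1-t}(G')=\sigma_0\cdot\bigl((-1)^Hm_G-m_{G'}\bigr),$$
where $\sigma_0=\sigma_0(G)=\sigma_0(G')$ is a non-zero constant. Therefore $w_{t+h}=(-1)^Hw_t$, and the class attached to the even residues is $(-1)^Hz$.

The elements $w_1,\dots,w_h,z$ are linearly independent. Indeed, each $\Phi_{\mathcal P}$ defines a linear form on $Q$, which we evaluate by \eqref{pairing}. Take first the matching $(1,2),(3,4),\dots,(N-1,N)$. Every $I_t$ contains one of its pairs, because $h\ge3$, while the set of odd residues contains none. So $z$ does not occur in a linear relation. Next fix $t$ and match each $u$ with $2t-1-u$. This matching exchanges $I_t$ with its complement, and it contains the pairs $\{t-1,t\}$ and $\{t+h-1,t+h\}$. Every $I_{t'}$ with $t'\not\equiv t\pmod h$ contains one of these two pairs. So $w_t$ does not occur either.

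\noindent\underline{Step 3. The count.}
For $r_t\in R_C$, the element $\theta(r_t)$ has component $w_t$ in $Q_C$ and component $\pm z$ in $Q_{\widehat C}$, with a sign that does not depend on $t$. By Step 2, the kernel of $\theta$ is contained in the span of the independent elements
$$r_{t+h}-(-1)^Hr_t\in R_C,\qquad 1\le t\le|C|-N+1 .$$
There is one such element for each facet of even difference. Its image under $\theta$ is $\pm\bigl(1-(-1)^H\bigr)z\in Q_{\widehat C}$.

We group these elements according to the parent line. A line $L$ of difference $g$ contains $\max(|L|-2k,0)$ facets of difference $2g$. If $H$ is even, the corresponding elements all map to zero. If $H$ is odd, they all map to non-zero multiples of $z\in Q_L$. Consequently
$$\dim\ker\theta=\begin{cases}\sum_L\max(|L|-2k,\,0)&\text{if $H$ is even,}\\[1mm]
\sum_L\max(|L|-2k-1,\,0)&\text{if $H$ is odd.}\end{cases}$$
These sums count the progressions in $[n]$ with $2k+1$ and $2k+2$ terms, respectively.
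\end{proof}

We can now give the classification.

\begin{thm}\label{mainWLP}
Let $n>k\ge2$ and $a\ge2$. Then $A(n,k,a)$ has the WLP if and only if one of the following conditions is satisfied:
\begin{itemize}
\item[(i)] $n\le2k$;
\item[(ii)] $k$ and $a$ are even;
\item[(iii)] $n=2k+1$, $k\equiv1\pmod4$ and $a$ is even.
\end{itemize}
In all other cases $s$ is even and $\times\ell:A_{s/2}\to A_{s/2+1}$ is neither injective nor surjective.
\end{thm}

\begin{proof}
Cases (i) and (ii) are covered by Corollary \ref{small} and Theorem \ref{even}. So we may assume that $n\ge2k+1$ and that $s$ is even. By Proposition \ref{hausel}, $\times\ell$ is injective in all degrees below $s/2$. In degree $s/2$ it is the map $\varphi_{s/2}$, which is not injective by Proposition \ref{kernel}(i). Hence $A$ has the WLP if and only if $\varphi_{s/2}$ is surjective.

By Proposition \ref{cokernel}, this does not happen if $k$ or $s/2$ is even. They are both odd exactly when $k\equiv1\pmod 4$ and $a$ is even. In that case $k\ge5$, and by Theorem \ref{count} the map is surjective if and only if $[n]$ contains no progression with $2k+2$ terms. This means that $n=2k+1$.
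\end{proof}

For $a=2$ we obtain \cite[Conjecture 6.1]{RV}, together with the exact threshold.

\begin{cor}\label{conj}
Let $n>k\ge3$.
\begin{itemize}
\item[(i)] If $k$ is even, then $A(n,k,2)$ has the WLP.
\item[(ii)] If $k\equiv3\pmod4$, then $A(n,k,2)$ fails the WLP if and only if $n\ge2k+1$.
\item[(iii)] If $k\equiv1\pmod4$, then $A(n,k,2)$ fails the WLP if and only if $n\ge2k+2$.
\end{itemize}
\end{cor}

\section{On the strong Lefschetz property}\label{strong}

For $k\ge 2$, the SLP holds beyond the range of Corollary \ref{small} in just one family. In that family it is lost at $n=5$ and recovered at $n=8$.

\begin{thm}\label{mainSLP}
Let $n>k\ge2$ and $a\ge2$. Then $A(n,k,a)$ has the SLP if and only if either $n\le2k$, or $k=a=2$ and $n\ge8$.
\end{thm}

\begin{proof}
By Corollary \ref{small} we may assume that $n\ge2k+1$. There are three cases.

\noindent\underline{Case 1.} $k$ is odd. If $n\ge2k+2$, the WLP already fails by Theorem \ref{mainWLP}. If $n=2k+1$, then $\varphi_2$ is neither injective nor surjective, by Propositions \ref{kernel}(ii) and \ref{cokernel}.

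\noindent\underline{Case 2.} $k$ is even and $(k,a)\ne(2,2)$. Then $s\ne3$, and $\varphi_{\lfloor s/2\rfloor}$ is neither injective nor surjective, by Propositions \ref{kernel}(i) and \ref{cokernel}.

\noindent\underline{Case 3.} $k=a=2$. Here $s=3$. The maps $A_i\to A_j$ with $i+j\le3$ are injective, and $\times\ell:A_2\to A_3$ has maximal rank by Theorem \ref{even}. The only remaining map is $\varphi_1:A_1\to A_3$. It is not surjective by Proposition \ref{cokernel}, so the SLP holds if and only if it is injective.

A form $\sum c_vx_v$ lies in the kernel of $\varphi_1$ if and only if $c_v+c_{v+g}+c_{v+2g}=0$ for every facet. The equations with $g=1$ say that $c_v$ depends only on $v$ modulo $3$ and that $c_1+c_2+c_3=0$. They imply the equations with $3\nmid g$. The equations with $3\mid g$ then say that $c_v=0$ for $1\le v\le n-6$. Hence the kernel is zero if and only if $n\ge8$.
\end{proof}

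It remains to consider $k=1$, when the complex is the complete graph on $[n]$. The WLP for $a=2$ is in \cite{RV}.

\begin{prop}\label{graphs}
The algebra $A(n,1,a)$ has the WLP if and only if $n=2$ or $a$ is even. It has the SLP if and only if $n=2$ or $a=2$.
\end{prop}

\begin{proof}
By Corollary \ref{small} we may assume that $n\ge3$. We have $s=2a-2$ and $B=K[y_0,y_1]/(y_0^a,y_1^a)$.

Suppose that $a$ is even. The kernel of $\lambda$ on $B_{a-1}$ is spanned by $\kappa(y_0,y_1)$. So an element of $A_{a-1}$ killed by $\ell$ restricts to a multiple of $\kappa$ on each edge, and its coefficients $c_v$ of $x_v^{a-1}$ satisfy $c_u=-c_v$ for all $u\ne v$. Since $n\ge3$, all the $c_v$ vanish, and so does the element. Together with Proposition \ref{hausel}, this shows that $\times\ell$ is injective up to degree $a-1$. For $i\ge a$ we have $A_i=\bigoplus_FA(F)_i$, where $F$ runs over the edges, so $\times\ell$ is surjective in these degrees. Thus the WLP holds. If $a=2$, the SLP follows because $s=2$ and $\ell^2\ne0$.

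Suppose now that $a\ge3$. We claim that there are an even $i$ with $2\le i\le a-1$ and a non-zero symmetric $\Phi\in B_i$ killed by $\lambda^{s+1-2i}$. If $a$ is odd, take $i=a-1$ and $\Phi=\kappa(y_0,y_1)$. If $a$ is even, take $i=2$ and note that the symmetric parts of $B_2$ and $B_{s-1}$ have dimensions $2$ and $1$.

Write $\Phi=c(y_0^i+y_1^i)+\Psi(y_0,y_1)$, with $\Psi$ divisible by $y_0y_1$. The element $c\sum_vx_v^i+\sum_{u<v}\Psi(x_u,x_v)$ restricts to $\Phi$ on every edge, so $\varphi_i$ is not injective. By Proposition \ref{cokernel} it is not surjective either. Hence the SLP fails. If $a$ is odd, then $\varphi_i$ is multiplication by $\ell$, so the WLP fails too.
\end{proof}

\end{document}
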